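\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\title[Germs of Schwarz Reflection]{Germs of Schwarz Reflection:\\ Normal Subgroups and Kasner's Convergence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\del}{\partial}

\begin{document}

\begin{abstract}
Every nontrivial normal subgroup of the group of convergent germs of diffeomorphisms of $(\C^n,0)$ or $(\R^n,0)$ is shown to contain all germs tangent to the identity to some finite order. In one complex variable, the normal subgroups are listed, Kasner's formal factorization into involutions is achieved with convergent factors, and the products of Schwarzian reflections in mutually tangent curves are determined.
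\end{abstract}
\maketitle

\section{Introduction}

A regular analytic arc $\Gamma$ through the origin of $\C$ carries a {\it Schwarzian reflection} $R_\Gamma$, and two such arcs give a holomorphic germ $R_A\circ R_B$. Calini and Langer \cite{Calini-Langer} showed that the product $A\cdot B=R_A(B)$ obeys the formal rules of a symmetric space. They asked about its {\it group of displacements}: can a holomorphic map near the identity be built, locally, from reflections in curves near the real axis? For closed curves, their description of the space as a quotient $G/H$ is only formal. For germs of curves at a point it is exact, with $G$ the group of invertible convergent series $a_1z+a_2z^2+\cdots$ and $H$ the subgroup of real series. This is the setting of Kasner's conformal geometry, and of the present paper.

A group of displacements is a normal subgroup, so a more basic question lies behind theirs: {\it what are the normal subgroups of $G$?} The evident ones are defined by finitely many Taylor coefficients, such as the groups $G_l$ of germs $z+O(z^{l+1})$. We prove that there are no other nontrivial ones. In any number of real or complex variables, {\it a nontrivial subgroup of $G$ which is normalized by some $G_l$ contains some $G_K$} (Theorem~\ref{TheoremNormal}). Thus every proper quotient of $G$ is a quotient of a finite-dimensional group of jets. In one complex variable this yields a short, complete list of normal subgroups (Theorem~\ref{TheoremList}).

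The theorem says that normal subgroups cannot tell convergent series from formal ones. Conjugacy classes behave in the opposite way. Formally equivalent germs tangent to the identity are separated by the infinitely many invariants of \'Ecalle and Voronin (\cite{Ecalle}, \cite{Voronin}), and the same is true of pairs of tangent curves (\cite{Nakai}, \cite{Ahern-Gong}) and of pairs of involutions. All these obstructions disappear when enough factors are allowed.

For {\it involutions} we find the exact number of factors. In 1916 Kasner \cite{Kasner} studied the group generated by the conformal germs of period two. For formal series, its elements are those of the form
\[
\pm\,(z+az^2+a^2z^3+\cdots),
\]
and four factors suffice (\cite{Kasner}, \cite{OFarrell}). We show that a convergent series of this form is a product of three or four {\it convergent} involutions, according to its sign (Theorem~\ref{TheoremKasner}). The reason is geometric: three half-turns about non-collinear points generate a lattice of translations, and a doubly periodic entire function is constant.

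For {\it reflections}, we read ``near the real axis'' as contact of a given order with the axis, and determine the resulting groups of displacements exactly. We also show that the symmetric spaces of germs of curves have no proper quotients other than those which depend on a finite jet of the curve (Theorem~\ref{TheoremCurves}). All our results concern germs at a point; no claim is made about closed curves.

The proofs rest on one analytic construction (Proposition~\ref{open}). A map defined on a ball is factored into pieces, each singular along only a small part of the boundary sphere. Conjugation by a suitable element of the normal subgroup pushes each piece's singularities outward. Modulo commutators, the map has then been continued to a larger ball. The derivative of this continuation is a compact operator, so only finitely many obstructions remain, and they turn out to be the formal ones.

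We now relate this to earlier work. Normal subgroups of groups of {\it formal} series are well studied (see \cite{Klopsch}), as are formal factorizations into involutions in several variables \cite{OFarrell-Zaitsev}. Convergent products of {\it two} involutions are described in \cite{Ahern-OFarrell}, and \cite{OFarrell-Short} surveys the subject. When a multiplier can be chosen freely, linearization gives convergent factorizations at once (Example~\ref{Siegel}), but that device is unavailable for multipliers $\pm1$. To our knowledge, the convergent form of Kasner's theorem and the determination of the normal subgroups of $G$ are new, even in one variable. For groups of analytic diffeomorphisms of compact manifolds, related questions were treated by Herman \cite{Herman} and Tsuboi \cite{Tsuboi} using small divisors, which do not appear here. We borrow three ideas: Forstneri\v{c}'s compositional splitting lemma \cite{Forstneric}, Mather's fixed point equation for commutators \cite{Mather}, and a classical manipulation of ideals of vector fields (\cite{Grabowski}, \cite{Jordan}).

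The leading terms of a normal subgroup are found in \S2, and the analytic construction is given in \S3. The normal subgroups are determined in \S4, and \S5 treats involutions and reflections. Two known lemmas are needed in slightly adapted forms, and these are proved in {\it Appendix I} and {\it Appendix II}.

\section{Germs and their leading terms}

Let $\K$ be $\R$ or $\C$, and let $G$ be the group of germs of $\K$-analytic diffeomorphisms of $(\K^n,0)$. A real germ is regarded as a holomorphic germ with real coefficients. For $l\geq1$, let $G_l$ be the normal subgroup of germs $z+O(|z|^{l+1})$. We write $B$ for the open unit ball of $\C^n$ and $S$ for its boundary.

Vector fields are identified with maps into $\C^n$. Let $\p^j$ be the space of polynomial fields with coefficients in $\K$, homogeneous of degree $j+1$. Put $\p_l=\bigoplus_{j\geq l}\p^j$, and let $\E=\sum z_i\del_i$ be the Euler field. The {\it leading term} $\lambda_j(f)\in\p^j$ of $f\in G_j$ is the part of $f-\id$ of degree $j+1$. The map $\lambda_j$ is a homomorphism with kernel $G_{j+1}$.

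We use commutators and pullbacks in the form
\[
c(k,f)=k\circ f^{-1}\circ k^{-1}\circ f,\qquad f^*Y=(Df)^{-1}\,Y\circ f,
\]
so that $c(\id+tY,f)=\id+t(Y-f^*Y)+O(t^2)$. Suppose that $k\in G_j$ has leading term $Y$. If $f\in G$ has linear part $M$, then $c(k,f)\in G_j$ has leading term $Y-M^*Y$. If $f\in G_i$ has leading term $X$, then
\begin{equation}
c(k,f)\in G_{i+j},\qquad \lambda_{i+j}(c(k,f))=[Y,X]. \label{bracket}
\end{equation}
In the latter case $[Y,X]$ is also the term of degree $i+j+1$ of $Y-f^*Y$, which has no lower terms.

Brackets fill out the homogeneous fields:
\begin{equation}
[\p^p,\p^j]=\p^{p+j},\qquad j>p\geq1. \label{span}
\end{equation}
Indeed, for $\phi$ homogeneous of degree $p$ and $Y\in\p^j$, we have $[\phi\E,Y]=j\phi Y-(Y\phi)\E$. The choice $Y=\psi\E$ gives $(j-p)\phi\psi\E$. So the left side of Equation~\ref{span} contains every multiple of $\E$ of the right degree, and therefore every $\phi Y$.

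We also need the following fact, proved in {\it Appendix I}.

\begin{lem}[Ideals] \label{ideals}
Let $\mathcal{A}$ be either $\K[z_1,\dots,z_n]$ or the ring of functions holomorphic near $\overline{B}$ with Taylor coefficients in $\K$. Let $\g_l$ be the Lie algebra of vector fields with coefficients in $\mathcal{A}$ which are $O(|z|^{l+1})$. Then every nonzero ideal of $\g_l$ contains $\g_K$ for some $K$.
\end{lem}

For a subgroup $N\subset G$, let $A_j(N)=\lambda_j(N\cap G_j)$. This is an additive subgroup of $\p^j$.

\begin{prop}[Leading terms] \label{leading}
If $N\neq\{\id\}$ is normalized by $G_l$, then $A_j(N)=\p^j$ for all large $j$.
\end{prop}

\begin{proof}
We first check that $N\cap G_1\neq\{\id\}$. Let $f\in N$ have linear part $M\neq1$. If $M^*$ fixed all of $\p_l$, a comparison of $Y$ with $z_iY$ would give $M=1$. So $M^*Y\neq Y$ for some homogeneous $Y\in\p_l$, and $c(\id+Y,f)$ is a nontrivial element of $N\cap G_1$.

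Hence some $A_i(N)$ contains a field $X\neq0$. It does not commute with all of $\p_l$, because $[X,\phi Y]-\phi[X,Y]=(X\phi)Y$. Let $I^j$ be the largest $\K$-linear subspace of $A_j(N)$. Equation~\ref{bracket} gives $[A_i(N),\p^j]\subset I^{i+j}$ for $j\geq l$. So $\bigoplus_{j\geq l}I^j$ is a nonzero ideal of $\p_l$, and Lemma~\ref{ideals} applies.
\end{proof}

The proposition lets us match any finite number of Taylor coefficients of a germ in $G_K$, for large $K$, by an element of $N$. The difficulty is to match all of them by a finite product of convergent germs.

\begin{example} \label{Siegel} {\em Curves which cross.}
Let $n=1$, $\K=\C$ and $|f'(0)|=1$. Choose a rotation $\rho$ so that $\rho\circ f$ has a Diophantine multiplier. By Siegel's theorem \cite{Siegel}, $\rho\circ f$ is conjugate to a rotation. A rotation is a product of two reflections in lines, so $f$ is a product of four Schwarzian reflections. Reflections in tangent curves, and involutions, only produce germs with multiplier $\pm1$. For them this argument gives nothing.
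\end{example}

\section{Compression of the ball and a fixed point equation}

Fix $l\geq1$. For a bounded convex domain $D\subset\C^n$ containing $0$, let $\V(D)$ be the Banach space of bounded holomorphic maps $D\to\C^n$ which are $O(|z|^{l+1})$ and have Taylor coefficients in $\K$, with the supremum norm. When $\K=\R$, all domains, covers and cutoff functions are taken invariant under complex conjugation.

Maps between such spaces are called {\it analytic} if they are holomorphic or, for $\K=\R$, restrictions of holomorphic maps. Composition is analytic as long as the inner map takes values in a compact subset of the domain of the outer map. The same holds for inversion near the identity, after shrinking the domain.

The following version of \cite[Theorem 4.1]{Forstneric} is proved in {\it Appendix II}.

\begin{lem}[Splitting] \label{splitting}
Let $U$, $D$ be bounded convex domains containing $0$. Assume that $U\cup D$ is convex and that $U\setminus D$ and $D\setminus U$ have disjoint closures. For $1/2\leq s<1$ there is an analytic map $v\mapsto(a,b)$ from a neighborhood of $0$ in $\V(U\cap D)$ to $\V(sU)\times\V(sD)$, taking $0$ to $(0,0)$, such that
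\[
\id+v=(\id+a)\circ(\id+b)\quad\text{near the origin.}
\]
\end{lem}

We shall apply it to small perturbations of the ball. For a smooth function $\phi\geq0$ on $S$, put
\[
D(\phi)=\{t\xi:\ \xi\in S,\ 0\leq t<1+\phi(\xi)\}.
\]
Let $V_1,\dots,V_m$ be an open cover of $S$, and $\rho_1,\dots,\rho_m$ a smooth partition of unity subordinate to it. Put $\psi_j=\rho_1+\dots+\rho_j$ and $\psi_0=0$. Choose smooth $\theta_j:S\to[0,1]$, equal to $1$ off $V_j$ and to $0$ near the support of $\rho_j$. For $0\leq\eta'\leq\eta$, set
\[
D_j=D(\eta'\psi_j),\qquad U_j=D(\phi_j),\qquad \phi_j=(1-\theta_j)\eta'\psi_{j-1}+\theta_j\eta .
\]
Then $D_0=B$ and $D_m=(1+\eta')B$. Since $\theta_j$ and $\rho_j$ have disjoint supports,
\begin{equation}
U_j\cap D_j=D_{j-1},\qquad U_j\cup D_j=D(\phi_j+\eta'\rho_j), \label{pairs}
\end{equation}
and $U_j\setminus D_j$, $D_j\setminus U_j$ have disjoint closures. The functions defining all these domains have $C^2$ norm $O(\eta)$. We may therefore fix $0<\eta<1/2$, {\it depending only on the cover and the chosen functions}, so that the domains are convex for every $\eta'\leq\eta$.

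\begin{defn} \label{compress}
A germ in $G$ is {\bf large} if it extends to an injective holomorphic map on a neighborhood of $\overline{2B}$. Large germs $f_1,\dots,f_m$ form a {\bf compressing system} for the cover if, for each $j$,
\[
f_j(\overline{B})\subset(1+\eta)B,\qquad f_j(\overline{B})\cap\{t\xi:\ t\geq1,\ \xi\in V_j\}=\emptyset .
\]
\end{defn}

Thus $f_j$ pulls the ball inward in the directions $V_j$, while it may push it slightly outward in the others.

\begin{prop}[Continuation] \label{continuation}
Let $f_1,\dots,f_m$ be a compressing system. There are $\varrho>1$ and an analytic map $\mathcal{R}$, from a neighborhood of $\id$ in $\id+\V(B)$ to $\id+\V(\varrho B)$, such that $\mathcal{R}(\id)=\id$ and, as germs,
\begin{equation}
h=c(k_1,f_1)\circ\dots\circ c(k_m,f_m)\circ\mathcal{R}(h)\quad\text{for some }k_j\in G_l. \label{peel}
\end{equation}
If the $f_j$ are replaced by $a_j\circ f_j\circ a_j^{-1}$, with $a_j\in\id+\V(2B)$ close to the identity, the same holds, and $\mathcal{R}$ is jointly analytic in $h$ and the $a_j$.
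\end{prop}

\begin{proof}
By Definition~\ref{compress}, $f_j(\overline{B})$ lies in the open set $D(\eta\theta_j)$, which is contained in $U_j$ for every $\eta'$. Choose $\eta'>0$ so small that $f_j(\overline{D_m})\subset D(\eta\theta_j)$ for all $j$. Then choose $s<1$ so close to $1$ that
\[
f_j(\overline{D_m})\subset s^mU_j,\qquad \varrho=s^m(1+\eta')>1 .
\]

Put $h_0=h$, and suppose that $h_{j-1}\in\id+\V(s^{j-1}D_{j-1})$ has been constructed, close to the identity. By Equation~\ref{pairs} and Lemma~\ref{splitting},
\[
h_{j-1}=k_j\circ g_j,\qquad k_j\in\id+\V(s^jU_j),\quad g_j\in\id+\V(s^jD_j).
\]
Since $f_j(\overline{D_m})$ is a compact subset of the domain of $k_j$, the conjugate $f_j^{-1}\circ k_j\circ f_j$ is defined and close to the identity on all of $D_m$. The closure of $s^jD_j$ lies in $D_m$. Hence
\[
h_j=f_j^{-1}\circ k_j\circ f_j\circ g_j
\]
belongs to $\id+\V(s^jD_j)$, and $h_{j-1}=c(k_j,f_j)\circ h_j$ as germs. Set $\mathcal{R}(h)=h_m$.

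Each step is analytic and takes the identity to the identity. The maps $f_j$ enter only through the conjugation, on the compact set $\overline{D_m}$. This gives the last assertion.
\end{proof}

Following Mather \cite{Mather}, we now look for a fixed point: if $u=\mathcal{R}(g\circ u)$, then $u$ cancels from Equation~\ref{peel}, and $g$ is a product of commutators. The linearized equation has a finite-dimensional cokernel, which is removed by adding parameters.

\begin{prop}[Products of commutators] \label{open}
Let $\F$ be a set of large germs containing a compressing system $f_1,\dots,f_m$, and let $E\subset\p_l$ be a finite-dimensional subspace. Let $L$ be the span of the fields $Y-f^*Y$, for $Y\in\p_l$ and $f\in\F$. Assume that the closure of $L+E$ in $\V(B)$ contains $\p_l$.

Then there are $m'\geq m$ and $f_{m+1},\dots,f_{m'}\in\F$ such that every $g\in\id+\V(2B)$ close enough to the identity can be written
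\begin{equation}
g=c(k_1,f_1)\circ\dots\circ c(k_{m'},f_{m'})\circ(\id+e),\qquad k_j\in G_l,\quad e\in E. \label{product}
\end{equation}
If $\F=\{f_1,\dots,f_m\}$, one may take $m'=m$.
\end{prop}

\begin{proof}
Let $T:\V(B)\to\V(B)$ be the derivative of $\mathcal{R}$ at the identity, followed by restriction to $B$. It factors through $\V(\varrho B)$, so it is compact. Thus $1-T$ has finite-dimensional kernel and closed range of finite codimension.

A field $v$ has the same image as $Tv$ in the cokernel of $1-T$, and the Taylor series of $Tv$ converges uniformly on $B$. Hence $\p_l$ has dense image in the cokernel, and so has $L+E$. Since the cokernel is finite-dimensional, we can choose $f_{m+1},\dots,f_{m'}\in\F$ and a finite-dimensional subspace $W\subset\p_l$ such that
\begin{equation}
(y_1,\dots,y_{m'},e)\longmapsto\sum_{j=1}^{m'}(y_j-f_j^*y_j)+e \label{params}
\end{equation}
maps $W^{m'}\times E$ onto the cokernel. If $\F=\{f_1,\dots,f_m\}$, no new germs are needed.

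For small $y=(y_j)\in W^{m'}$ and $e\in E$, put $\kappa_j=\id+y_j$, $C_0=\id$, and
\[
C_j=C_{j-1}\circ c(\kappa_j,f_j),\qquad C=C_{m'}\circ(\id+e).
\]
These maps are holomorphic and close to the identity near $\overline{2B}$. The derivative of $C$ at $(y,e)=0$ is the map (\ref{params}). For $j\leq m$, put
\[
a_j=C_{j-1}\circ\kappa_j,\qquad f_j'=a_j\circ f_j\circ a_j^{-1},
\]
and let $\mathcal{R}_y$ be the map of Proposition~\ref{continuation} for the $f_j'$. Consider the equation
\begin{equation}
u-\mathcal{R}_y(g\circ C^{-1}\circ u)=0,\qquad u\in\id+\V(B). \label{fixed}
\end{equation}
Its left side is an analytic function of $(g,u,y,e)$ with values in $\V(B)$. It vanishes at $(\id,\id,0,0)$. Since $\mathcal{R}_y(\id)=\id$ for all $y$, its derivative there in $(u,y,e)$ is
\[
(\dot u,\dot y,\dot e)\longmapsto(1-T)\dot u+T\Big(\sum_j(\dot y_j-f_j^*\dot y_j)+\dot e\Big).
\]
This operator is onto, by the choice of $W$, and has finite-dimensional kernel. By the implicit function theorem, Equation~\ref{fixed} has a solution for every $g$ near the identity.

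For such a solution, Equation~\ref{peel} with $h=g\circ C^{-1}\circ u$ gives
\[
g=c(k_1',f_1')\circ\dots\circ c(k_m',f_m')\circ C,\qquad k_j'\in G_l .
\]
It remains to remove the primes. For $j\leq m$, let $k_j=C_{j-1}^{-1}\circ k_j'\circ a_j\in G_l$. Expanding both sides, one finds
\[
c(k_j',f_j')\circ C_j=C_{j-1}\circ c(k_j,f_j).
\]
Applying this for $j=m,m-1,\dots,1$, and putting $k_j=\kappa_j$ for $j>m$, we obtain Equation~\ref{product}.
\end{proof}

\section{The normal subgroups}

\begin{thm} \label{TheoremNormal}
Let $G$ be the group of germs of analytic diffeomorphisms of $(\K^n,0)$, where $\K=\R$ or $\C$ and $n\geq1$.

{\rm a)} Every nontrivial subgroup of $G$ which is normalized by some $G_l$ contains some $G_K$.

{\rm b)} For each $f\neq\id$ in $G$ there are $K$ and $M$ such that every element of $G_K$ is a product of at most $M$ conjugates of $f$ and $f^{-1}$.
\end{thm}

\begin{proof}
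Let $N$ be as in a). By Proposition~\ref{leading}, there is $p\geq1$ with $A_j(N)=\p^j$ for all $j\geq p$. Increase $l$ so that $l>p$. We will prove that $G_{l+p}\subset N$.

For $r>0$, write $f^r(z)=f(rz)/r$. The group $N^r=\{f^r:f\in N\}$ is also normalized by $G_l$. Let $\F$ be the set of large germs in $N^r\cap G_p$. We verify the hypotheses of Proposition~\ref{open} for all sufficiently small $r$.

\smallskip
{\it A compressing system.} Consider the $4n$ fields $X=\pm z_i^q\E$, with $q\in\{p,p+1\}$. If $\xi_i\neq0$, the numbers $\xi_i^p$ and $\xi_i^{p+1}$ cannot both be imaginary. So, for a small $b>0$, the sets
\[
V_X=\{\xi\in S:\ \re\langle X(\xi),\xi\rangle>b\}=\{\xi\in S:\ \pm\re\xi_i^q>b\}
\]
cover $S$. They are invariant under conjugation, and the cover fixes $\eta$.

For each $X$, choose $f\in N\cap G_q$ with leading term $-X$. Then $f^r=\id-r^qX+O(r^{q+1})$ on $3B$. For small $r$, the germ $f^r$ is large and $f^r(\overline{B})\subset(1+\eta)B$. Suppose that $f^r(z)=t\xi$ with $|z|\leq1$, $t\geq1$ and $\xi\in V_X$. Then $z=\xi+O(r^q)$, so $z=t\xi+r^qX(\xi)+O(r^{q+1})$. This gives
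\[
|z|\geq\re\langle z,\xi\rangle\geq1+r^q\,(b-O(r))>1,
\]
a contradiction. So these $4n$ germs form a compressing system in $\F$. We also take $r$ so small that $\F$ contains germs whose leading terms span $\p^p$.

\smallskip
{\it Density.} Let $L$ be as in Proposition~\ref{open}, and let $\g_l$ be the Lie algebra of Lemma~\ref{ideals} with coefficients holomorphic near $\overline{B}$. Let $I\subset\g_l$ consist of the fields which are uniform limits of elements of $L$ on some ball $tB$, $1<t\leq2$. We claim that $I$ is an ideal.

Take $Y,Z\in\p_l$ and $f\in\F$, and let $h_t\in G_l$ be the flow of $Z$. For small real $t$, the germ $f_t=h_t^{-1}\circ f\circ h_t$ belongs to $\F$, and
\[
h_t^*(Y-f^*Y)=h_t^*Y-f_t^*(h_t^*Y).
\]
For small $t$, the field $h_t^*Y$ is holomorphic on as large a ball as we wish. Approximating it by Taylor polynomials shows that the right side lies in the closure of $L$ in $\V(2B)$. Differentiation at $t=0$ puts $[Z,Y-f^*Y]$ in the same closure. Every field in $\g_l$ is a limit of fields in $\p_l$ on a ball larger than $B$. The claim therefore follows from Cauchy's estimates.

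By Equations~\ref{bracket} and \ref{span}, for each $j\geq l$, every element of $\p^{p+j}$ is the lowest term of an element of $L$. In particular $I\neq0$, so $I\supset\g_K$ for some $K$ by Lemma~\ref{ideals}. Put $E=\p^l\oplus\dots\oplus\p^{l+p-1}$. Any field in $\p_l$ can be brought into $\g_K$ by subtracting an element of $E$ and finitely many elements of $L$. So $\p_l\subset I+E$, and the hypothesis of Proposition~\ref{open} holds.

\smallskip
{\it Conclusion.} The commutators in Equation~\ref{product} lie in $N^r\cap G_{l+p}$. If $g\in G_{l+p}$, this forces $e=0$. We have shown:
\begin{equation}
\text{every $g\in G_{l+p}$ close enough to $\id$ in $\id+\V(2B)$ lies in $N^r$.} \label{near}
\end{equation}
Now let $g\in G_{l+p}$ be arbitrary, and put $g_t=\id+t(g^r-\id)$ for $0\leq t\leq1$. Choose $r$ so small that, in addition to the above, the $g_t$ are holomorphic on $4B$ and have inverses mapping $2B$ into $3B$. The maps $g_{t'}\circ g_t^{-1}$ belong to $G_{l+p}$. They tend to the identity on $2B$ as $t'-t\to0$, uniformly in $t$. By (\ref{near}), $g^r$ is a finite product of elements of $N^r$. So $g\in N$, which proves a).

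For b), let $N$ be the normal closure of $f$ in $G$, so that $N^r=N$, and fix one sufficiently small $r$. Every $g\in G_{l+p}$ is conjugate by a dilation to a germ as close to the identity as we wish. By Equation~\ref{product}, $g$ is a product of $2m'$ conjugates of the fixed germs $f_j^{\pm1}$. Each of these is a finite product of conjugates of $f^{\pm1}$.
\end{proof}

The theorem reduces questions about normal subgroups to questions about leading terms.

\begin{cor} \label{CorLeading}
Let $N$ be normalized by some $G_l$. If $A_j(N)=\p^j$ for all $j\geq p$, then $N\supset G_p$.
\end{cor}

\begin{proof}
By successive correction of leading terms, any $g\in G_p$ agrees with an element of $N$ modulo $G_K$. For large $K$, we have $G_K\subset N$.
\end{proof}

\begin{cor} \label{CorFormal}
{\rm a)} A homomorphism from $G$, or from some $G_l$, to any group is either injective or depends only on a finite jet.

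{\rm b)} Let $f,g\in G$. If $g$ is a product of conjugates of $f^{\pm1}$ by formal diffeomorphisms, then it is a product of conjugates of $f^{\pm1}$ by convergent ones.

{\rm c)} Every germ in $G_l$ is a finite product of time-one maps of convergent vector fields which are $O(|z|^{l+1})$.
\end{cor}

\begin{proof}
For a), apply Theorem~\ref{TheoremNormal} to the kernel. For b), we may assume $f\neq\id$. Truncating the formal conjugating maps at a high order changes the product by an element of $G_K$, and $G_K$ lies in the normal closure of $f$. For c), the time-one maps generate a normal subgroup with all leading terms of order $j\geq l$.
\end{proof}

From now on $\K=\C$. In one variable, a second invariant accompanies the multiplier $f'(0)$. This is the Schwarzian derivative at the origin,
\[
\{f,0\}=6\,(a_3/a_1-a_2^2/a_1^2),\qquad f=a_1z+a_2z^2+a_3z^3+\cdots .
\]
It obeys the chain rule $\{f\circ g,0\}=g'(0)^2\{f,0\}+\{g,0\}$. Hence it is additive on germs with multiplier $\pm1$, and the following {\it Kasner groups} are normal in $G$:
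\[
\mathcal{K}=\{f:\ f'(0)=\pm1,\ \{f,0\}=0\},\qquad \mathcal{K}_+=\mathcal{K}\cap G_1 .
\]

\begin{thm} \label{TheoremList}
The normal subgroups of the group of germs of biholomorphisms of $(\C,0)$ are exactly the following:
\begin{enumerate}
\item the trivial group and the groups $G_p$, for $p\geq2$;
\item the groups $\{f:\ f'(0)\in\Theta\}$, for subgroups $\Theta\subset\C^*$;
\item the two Kasner groups $\mathcal{K}_+$ and $\mathcal{K}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be normal and nontrivial. Each $A_j=A_j(N)$ is invariant under dilations, so it is either $0$ or $\p^j$. By Equation~\ref{bracket}, $A_j\neq0$ implies $A_{i+j}\neq0$ for all $i\geq1$ with $i\neq j$. If $N$ contains a germ with multiplier $\mu$, then $A_j\neq0$ whenever $\mu^j\neq1$. Let $p$ be the least index with $A_p\neq0$.

If $p\geq2$, all multipliers equal $1$ and $A_j\neq0$ for $j\geq p$. So $N=G_p$ by Corollary~\ref{CorLeading}.

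If $p=1$, then $A_j\neq0$ for $j\geq3$, and so $N\supset G_3$. If also $A_2\neq0$, then $N\supset G_1$, and we are in case (2).

Suppose finally that $p=1$ and $A_2=0$. All multipliers are then $\pm1$. For $f\in N\cap G_1$, compose $f$ with its conjugate $-f(-z)$. The result lies in $N\cap G_2=G_3$ and has Schwarzian $2\{f,0\}$. Thus $N\cap G_1\subset\mathcal{K}_+$. Equality holds, because $A_1=\p^1$ and $\mathcal{K}_+\cap G_2=G_3$. If $f\in N$ has multiplier $-1$, then $f\circ f\in\mathcal{K}_+$ gives $\{f,0\}=0$. So $N=\mathcal{K}_+$ or $N=\mathcal{K}$.
\end{proof}

\section{Products of involutions and of reflections}

An {\it involution} is a germ of order two. In one variable it has multiplier $-1$, and its Schwarzian vanishes by additivity. By Theorem~\ref{TheoremList}, the involutions therefore generate $\mathcal{K}$. A well chosen compressing system gives the number of factors as well.

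\begin{thm} \label{TheoremKasner}
A germ $f$ of biholomorphism of $(\C,0)$ is a product of holomorphic involutions if and only if $f'(0)=\pm1$ and $\{f,0\}=0$. It is then a product of three involutions if $f'(0)=-1$, and of four if $f'(0)=1$. These numbers are the best possible.
\end{thm}

\begin{proof}
Necessity has just been noted. For the converse, take $l=1$ and $\omega=e^{2\pi i/3}$, and consider the M\"obius involutions
\[
\tau_j(z)=\frac{z}{c_jz-1},\qquad c_j=\epsilon\,\omega^j,\qquad j=1,2,3,
\]
with $\epsilon>0$ small. In the coordinate $w=1/z$ they are the half-turns $w\mapsto c_j-w$. We apply Proposition~\ref{open} with $\F=\{\tau_1,\tau_2,\tau_3\}$ and $E=\C z^3\del_z$.

\smallskip
{\it A compressing system.} The arcs $V_j=\{\xi:\ \re(\omega^j\xi)>1/3\}$ cover the unit circle, and they fix $\eta$. We have $\tau_j(\overline{B})=\{z:\ |c_j-1/z|\geq1\}$, which lies in $(1+\eta)B$ for small $\epsilon$. If $\xi\in V_j$ and $x=1/t\in(0,1]$, then
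\[
|c_j-1/(t\xi)|^2<\epsilon^2-\tfrac23\epsilon x+x^2\leq\max\big(\epsilon^2,\ 1-\tfrac23\epsilon+\epsilon^2\big)<1 .
\]
So the $\tau_j$ form a compressing system.

\smallskip
{\it Density.} Written as $u(w)\del_w$, the fields in $\V(B)$ correspond isometrically to the bounded holomorphic functions $u$ on $|w|>1$. The space $\p_1$ consists of the polynomials in $1/w$, the line $E$ is spanned by $1/w$, and $(\tau_j^*u)(w)=-u(c_j-w)$. Let $\ell$ be a bounded linear functional vanishing on $L+E$. By the Hahn--Banach theorem, it suffices to show that $\ell$ vanishes on $\p_1$.

First, $\ell(1)=0$, because $1-\tau_j^*1=2$. Next consider the holomorphic function
\[
F(a)=\ell\Big(\frac1{w-a}\Big)=\sum_{i\geq0}a^i\,\ell(w^{-i-1}),\qquad |a|<1 .
\]
For $|a|<1/2$, the expansion of $1/(w-a)$ in powers of $1/w$ converges uniformly on $|w|>3/4$. So $\ell$ takes the same value on this function and on its pullback by $\tau_j$, which is $1/(w-(c_j-a))$. That is, $F(a)=F(c_j-a)$, and therefore
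\begin{equation}
F(a+c_i-c_j)=F(a),\qquad |a|\leq1/4 . \label{periods}
\end{equation}
The six nonzero vectors $c_i-c_j$ form a small regular hexagon. Each point of the circle $|a|=1/4$ is moved into the open disc by one of them. By the maximum principle, $F$ is constant. Since $F(0)=\ell(1/w)=0$, the functional vanishes on $\p_1$.

\smallskip
{\it Conclusion.} Put $\sigma_j=k_j\circ\tau_j\circ k_j^{-1}$. Proposition~\ref{open} writes each $g\in G_1$ near the identity on $2B$ as
\[
g=\sigma_1\tau_1\,\sigma_2\tau_2\,\sigma_3\tau_3\circ(z+ez^3),\qquad e\in\C .
\]
Taking Schwarzians gives $\{g,0\}=6e$. The product $\tau_0=\tau_1\tau_2\tau_3$ is again a half-turn in $w$. So, if $\{g,0\}=0$,
\begin{equation}
g\circ\tau_0=\sigma_1\circ(\tau_1\sigma_2\tau_1)\circ(\tau_1\tau_2\sigma_3\tau_2\tau_1) \label{three}
\end{equation}
is a product of three involutions.

Now let $f'(0)=-1$ and $\{f,0\}=0$. Let $\mu$ be the translation in $w$ which conjugates $z\mapsto-z$ to $\tau_0$. As $r\to0$, the germ $g=\mu\circ f^r\circ\mu^{-1}\circ\tau_0$ tends to the identity on $2B$, and $\{g,0\}=0$. By Equation~\ref{three}, a conjugate of $f$ is a product of three involutions, and hence so is $f$. If $f'(0)=1$, apply this to $-f$.

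For sharpness, the parity of the number of factors is fixed by the multiplier. The germ $-(z+z^5)$ is not an involution. If $z+z^5$ were a product of two involutions, either of them would conjugate it to its inverse $z-z^5+\cdots$. But conjugation by a germ with multiplier $-1$ preserves the leading term $z^5$.
\end{proof}

\begin{rem}
With only two half-turns, Equation~\ref{periods} has a single period and infinitely many independent solutions. This is the linear counterpart of the \'Ecalle--Voronin invariants. The third half-turn supplies the second period.
\end{rem}

In several variables the Schwarzian obstruction is absent. The formal version of the next statement is due to O'Farrell and Zaitsev \cite{OFarrell-Zaitsev}.

\begin{cor}
For $n\geq2$, a germ of biholomorphism of $(\C^n,0)$ is a product of holomorphic involutions if and only if its Jacobian determinant at the origin is $\pm1$.
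\end{cor}

\begin{proof}
The condition is clearly necessary. The involutions generate a normal subgroup $N$, which contains all linear maps of determinant $\pm1$. Hence $A_j(N)$ contains the span of the fields $Y-M^*Y$, for $Y\in\p^j$ and $M\in SL(n,\C)$.

An $SL(n,\C)$-invariant field is fixed at each point $z\neq0$ by the stabilizer of $z$, so it is a multiple of $\E$. The factor is an invariant function, and therefore a constant. Thus $\p^j$ has no nonzero invariants for $j\geq1$, and by complete reducibility the above span is $\p^j$. Corollary~\ref{CorLeading} gives $N\supset G_1$, which proves the converse.
\end{proof}

We return to one variable and to curves. Let $R(z)=\bar z$, and write $\bar\gamma=R\circ\gamma\circ R$ for $\gamma\in G$. The germ of curve $\Gamma=\gamma(\R)$ has reflection $R_\Gamma=\gamma\circ R\circ\gamma^{-1}$. Let $\Lambda_0$ be the set of all such germs. For $k\geq1$, let $\Lambda_k$ consist of those with $\gamma\in G_k$, that is, the graphs $y=O(x^{k+1})$.

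Each $\Lambda_k$ is closed under the product $A\cdot B=R_A(B)$, because $\alpha(\R)\cdot\beta(\R)=\alpha\bar\alpha^{-1}\bar\beta(\R)$. Its group of displacements $\mathcal{D}_k$ is the subgroup of $G$ generated by the germs $R_A\circ R_B$, for $A,B\in\Lambda_k$.

\begin{thm} \label{TheoremCurves}
{\rm a)} For $k\geq1$,
\[
\mathcal{D}_k=\{f\in G_k:\ \bar f\circ f\in G_{2k+1}\}.
\]
In particular, every holomorphic germ $z+O(z^{2k+2})$ is a product of Schwarzian reflections in analytic curves $y=O(x^{k+1})$.

{\rm b)} Let $k\geq0$, and let $\pi$ be any map on $\Lambda_k$ such that $\pi(A\cdot B)$ depends only on $\pi(A)$ and $\pi(B)$. Then either $\pi$ is injective, or $\pi(\Gamma)$ depends only on a jet of $\Gamma$ of some fixed finite order.
\end{thm}

\begin{proof}
The group $\mathcal{D}_k$ is generated by the germs $R_\Gamma\circ R=\gamma\circ\bar\gamma^{-1}$, with $\gamma\in G_k$. It is normalized by $G_k$, since reflection is conformally invariant. The choice $\gamma=z+iz^{k+1}$ gives an element with leading term $2iz^{k+1}$. Its commutators with elements of $G_j$, for $j\geq k+1$, have arbitrary leading terms in $\p^{j+k}$. By Corollary~\ref{CorLeading}, $\mathcal{D}_k\supset G_{2k+1}$.

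Since $\p^k$ is one-dimensional, Equation~\ref{bracket} shows that $G_k/G_{2k+1}$ is abelian. It is uniquely divisible by $2$, being an iterated extension of copies of $\C$. In additive notation, the image of $\mathcal{D}_k$ consists of the elements $x-\bar x$. These are exactly the elements $y$ with $\bar y=-y$, as one sees by taking $x=y/2$. This proves a).

For b), each $R_A$ induces a permutation of $\pi(\Lambda_k)$ which depends only on $\pi(A)$. So $\mathcal{D}_k$ acts on this set, with some kernel $N$. If $\pi(A)=\pi(B)$ with $A\neq B$, then $R_A\circ R_B$ is a nontrivial element of $N$. The kernel is normalized by $\mathcal{D}_k$, which contains some $G_l$ by a); for $k=0$, use $\mathcal{D}_0\supset\mathcal{D}_1$. By Theorem~\ref{TheoremNormal}, $N\supset G_K$ for some $K\geq k$. Two curves with the same $K$-jet differ by an element of $G_K$, and so have the same image under $\pi$.
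\end{proof}

\begin{rem}
In a finite-dimensional symmetric space, the holonomy is given by the displacements fixing a base point. By a), the displacements of $\Lambda_k$ which preserve the real axis are exactly the real convergent germs $x+O(x^{2k+2})$.
\end{rem}

\section{Appendix I: ideals of vector fields}

We prove Lemma~\ref{ideals}; the first steps are as in \cite{Grabowski} and \cite{Jordan}. Let $\m\subset\mathcal{A}$ be the ideal of the origin. Then $\g_l=\m^{l+1}\mathcal{A}^n$ is both a Lie algebra and an $\mathcal{A}$-module, and $\mathcal{A}$ is an integral domain. Let $I\subset\g_l$ be an ideal containing $X\neq0$.

For $\phi,\psi\in\mathcal{A}$, we have $(X\psi)X=[X,\psi X]\in I$, and hence
\[
2\phi\,(X^2\psi)X=[X,\phi(X\psi)X]-[(X\psi)X,\phi X]\in I .
\]
Choose $i$ with $Xz_i\neq0$. Then $X^2\psi\neq0$ for $\psi=z_i$ or for $\psi=z_i^2$. So there is a field $Z=(X^2\psi)X\neq0$ with $\mathcal{A}Z\subset I$. For $Y\in\g_l$ and $\phi\in\mathcal{A}$, it follows that
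\[
\phi[Y,Z]=[Y,\phi Z]-(Y\phi)Z\in I,\qquad (Z\phi)Y=[Z,\phi Y]+\phi[Y,Z]\in I .
\]
Thus the ideal $\mathfrak{a}=\{a\in\mathcal{A}:\ a\g_l\subset I\}$ of $\mathcal{A}$ is nonzero. It is stable under the derivations $Y\in\g_l$, because $(Ya)Y'=[Y,aY']-a[Y,Y']$.

Let $\mathfrak{b}$ be the ideal of those $a$ for which $\m^ia\subset\mathfrak{a}$ for some $i$. If $\m^ia\subset\mathfrak{a}$, $\chi\in\m^i$ and $\chi'\in\m^{l+1}$, then
\[
\chi'\chi\,\del_ja=\chi'\del_j(\chi a)-(\chi'\del_j\chi)\,a\in\mathfrak{a}.
\]
So $\mathfrak{b}$ is a nonzero ideal stable under all partial derivatives. In the polynomial case it contains $1$, by differentiation.

In the holomorphic case, the elements of $\mathfrak{b}$ have no common zero in $\overline{B}$. Finitely many of them then have no common zero on a slightly larger ball, and Cartan's Theorem~B \cite{Hormander} gives $1\in\mathfrak{b}$. (For $\K=\R$, average the resulting identity with its conjugate.)

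In both cases $\m^i\subset\mathfrak{a}$ for some $i$, that is, $\g_{l+i}\subset I$. \qed

\section{Appendix II: the splitting lemma}

We prove Lemma~\ref{splitting} by the iteration of \cite{Forstneric}, keeping track of the dependence on $v$. Write $\Omega=U\cap D$. Constants $C,c>0$ depend only on $U$, $D$ and $l$. By convexity, the distance from $(t-\delta)U$ to the complement of $tU$ is at least $c\delta$, and likewise for $D$ and $\Omega$.

\smallskip
{\it The linear problem.} Choose a smooth function $\chi$, equal to $0$ near $\overline{U\setminus D}$ and to $1$ near $\overline{D\setminus U}$. Let $v\in\V(\Omega)$. Extension by zero makes $\chi v$ smooth on $U$ and $(1-\chi)v$ smooth on $D$. It also makes $v\,\bar\del\chi$ a bounded $\bar\del$-closed form on $U\cup D$.

On a bounded convex domain, the equation $\bar\del u=\beta$ with closed $\beta\in L^2$ has a solution with $\|u\|_{L^2}\leq C\|\beta\|_{L^2}$ (\cite[\S4.4]{Hormander}). The solution of least norm depends linearly on $\beta$. Take $\beta=v\,\bar\del\chi$ on $U\cup D$. Then
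\[
a=\chi v-u,\qquad b=(1-\chi)v+u
\]
are holomorphic on $U$ and $D$ respectively, with $a+b=v$ and with $L^2$ norms at most $C\|v\|$. Transfer the Taylor polynomial of degree $l$ of $a$ to $b$. Both are then $O(|z|^{l+1})$.

By the mean value inequality and rescaling, we obtain the following for $1/2\leq t-\delta<t\leq1$. Every $v\in\V(t\Omega)$ is a sum $a+b$, with $a$ and $b$ depending linearly on $v$, and
\begin{equation}
\|a\|_{(t-\delta)U},\ \ \|b\|_{(t-\delta)D},\ \ \|v\|_{t\Omega}\ \leq\ \mu:=C\delta^{-n}\|v\|_{t\Omega}. \label{linear}
\end{equation}

\smallskip
{\it The iteration.} Suppose that $\mu\leq c\delta$, with $c$ small. By Cauchy's estimates and the contraction principle, $\id+a$ and $\id+b$ have inverses on $(t-2\delta)U$ and $(t-2\delta)D$. The map
\[
\id+v'=(\id+a)^{-1}\circ(\id+v)\circ(\id+b)^{-1}
\]
is defined on $(t-3\delta)\Omega$. There $v'=v-a-b+O(\mu^2/\delta)$, so that
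\begin{equation}
\|v'\|_{(t-3\delta)\Omega}\leq C\delta^{-2n-1}\|v\|_{t\Omega}^2 . \label{quadratic}
\end{equation}

Apply this step repeatedly, starting with $v_0=v$ and $t_0=1$, and using
\[
\delta_k=2^{-k}(1-s)/12,\qquad t_{k+1}=t_k-3\delta_k .
\]
The $t_k$ decrease to $t_\infty=(1+s)/2$. If $\|v\|$ is small enough, Equation~\ref{quadratic} shows by induction that $\|v_k\|$ decays superexponentially. The condition $\mu_k\leq c\delta_k$ then holds at every step, and $\sum\mu_k$ tends to zero with $\|v\|$. Near the origin,
\[
\id+v=(\id+a_0)\circ\dots\circ(\id+a_k)\circ(\id+v_{k+1})\circ(\id+b_k)\circ\dots\circ(\id+b_0).
\]
By Equation~\ref{linear}, $a_k$ and $b_k$ are bounded by $\mu_k$ on the fixed domains $t_\infty U$ and $t_\infty D$. Their derivatives on smaller domains are therefore summable too. Hence the two compositions converge uniformly on $sU$ and $sD$, to maps $\id+a$ and $\id+b$ with $\id+v=(\id+a)\circ(\id+b)$.

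Every finite stage is holomorphic in $v$, and the convergence is uniform for small $v$. So the limit is holomorphic in $v$. When $\K=\R$, choose $\chi$ invariant under conjugation. The whole construction then commutes with conjugation, and preserves real Taylor coefficients. \qed

\end{document}
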